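\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\td}{\operatorname{tr.deg}}

\title{Irreducibility of Exponential Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equations $w_{1}=e^{z_{1}},\ldots,w_{n}=e^{z_{n}}$ on an irreducible complex variety on which the exponents $z_{j}$ are algebraically independent. We give necessary and sufficient algebraic conditions for the set of solutions to be analytically irreducible outside a proper subvariety, and we count its Zariski dense components. We deduce that, apart from hyperplanes, every analytic component of the zero set of an exponential polynomial $P(z_{1},\ldots,z_{n},e^{z_{1}},\ldots,e^{z_{n}})$ is cut out by another exponential polynomial with rational frequencies.
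\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $V$ be an irreducible complex algebraic variety, let $z_{1},\ldots,z_{n}$ be regular functions on $V$, and let $w_{1},\ldots,w_{n}$ be invertible regular functions. Consider the analytic set
\begin{equation}
\label{eq:Z}
Z(V):=\left\{v\in V : w_{j}(v)=e^{z_{j}(v)}\text{ for }j=1,\ldots,n\right\}.
\end{equation}
Any finite system of equations built from polynomials and exponentials leads to finitely many sets of this form, once each exponent and each exponential is named by a new variable. The irreducibility problem for $V$ asks whether the decomposition of $Z(V)$ into irreducible analytic sets can be read off from the algebra. Its simplest instance is: can an exponential polynomial $P(z_{1},\ldots,z_{n},e^{z_{1}},\ldots,e^{z_{n}})$ split as a product of entire functions in a way that no factorisation of exponential polynomials explains?

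There are three visible sources of components. The system may have a subsystem with isolated solutions, such as $e^{z_{1}}=z_{1}$. A monomial in the $w_{j}$ may have a root on $V$, as in $e^{z_{1}}=z_{2}^{2}$. Finally, some components may lie in a proper subvariety, as the line $z_{1}=0$ does for $z_{1}e^{z_{2}}+e^{z_{1}}=1$. The problem is to decide whether there is any other source.

Whether $Z(V)$ is non-empty is the subject of Zilber's exponential closedness conjecture \cite{zilber}. Brownawell and Masser \cite{bm} settled the \emph{dominant} case, in which $z_{1},\ldots,z_{n}$ are algebraically independent, by constructing solutions near large points of $(2\pi i\Z)^{n}$. Their construction does not control the components which stay away from those points. Our first objective is to solve the irreducibility problem for all dominant systems. We prove that if the first obstruction above is absent, then $Z(V)$ has finitely many Zariski dense components, that their number is an explicit Kummer-theoretic index, and that all other components lie in a single proper subvariety (Theorem \ref{thm:main1}). Nothing is assumed about the singularities of $V$, its behaviour at infinity, or the genericity of its coefficients. Our second objective is to answer the question about one equation: apart from hyperplanes, every analytic component of $P(z,e^{z})=0$ is cut out by an exponential polynomial with rational frequencies (Theorem \ref{thm:main2}). To our knowledge both results are new. We do not settle the problem for non-dominant systems; see \textsection\ref{subsec:open}.

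The proof turns a union of components into an idempotent in a ring of functions of moderate growth, using the $L^{2}$ methods of interpolation theory (cf. \cite{bt}). The Fourier transform identifies this ring with the global sections of a sheaf of distributions on a real torus. There the equation saying that the idempotent is locally constant can be studied locally, and it is solved by a residue computation in the manner of the theory of logarithmic connections \cite{deligne}. This lowers the number of exponentials, and we conclude by induction.

The analytic results we quote are collected in \textsection\ref{sec:analysis}, and the algebraic notions are introduced in \textsection\ref{sec:systems}. The three steps of the proof occupy \textsection\ref{sec:idem}, \textsection\ref{sec:period} and \textsection\ref{sec:horizontal}. We treat the necessity of our conditions in \textsection\ref{sec:necessary} and their sufficiency in \textsection\ref{sec:main}. Exponential polynomials are the subject of \textsection\ref{sec:ritt}, and \textsection\ref{sec:remarks} contains an application to fundamental groups.

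Earlier work around this question includes: \cite{ritt1} for factorisation inside the ring of exponential sums; \cite{bd} for entire quotients of exponential polynomials in several variables; \cite{by} for the ideals they generate; \cite{rst} for the irreducibility of sums $f_{1}(z_{1})+\cdots+f_{n}(z_{n})$ of non-constant entire functions, $n\geq 3$; \cite{ritt2} and \cite{nwy} for algebraic functions of exponentials and ramified covers of tori; \cite{zilber2}, \cite{bgh} and \cite{zannier} for irreducibility along Kummer towers; and \cite{akm} and \cite{ag} for the existence of solutions.

\section{Analysis}
\label{sec:analysis}
Everything in this section is standard.

\subsection{Weighted Estimates}
Fix $d\geq n$ and write the points of $\C^{d}=\C^{n}\times\C^{d-n}$ as $a=(z,y)$. The function
\[
p(a):=|\mathrm{Re}\,z|+\log\left(2+|a|^{2}\right)
\]
is plurisubharmonic, Lipschitz and bounded below by $\log 2$.

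\begin{defi}
Let $\mathscr{A}$ be the ring of entire functions $g$ on $\C^{d}$ such that $|g|\leq e^{Cp}$ for some $C$. When $d=n$ we call this ring $A$.
\end{defi}

Cauchy's estimates show that $\mathscr{A}$ is closed under differentiation and that $\mathscr{A}=A[y]$. By the mean value inequality, an entire function $g$ belongs to $\mathscr{A}$ if and only if $\int|g|^{2}e^{-Cp}<\infty$ for some $C$.

\begin{thm}[see {\cite[Theorem 4.4.2]{hormander}}]
\label{thm:hormander}
Let $\varphi$ be plurisubharmonic on $\C^{d}$, and let $\alpha$ be a $\bar{\partial}$-closed $(0,1)$-form with $\int|\alpha|^{2}e^{-\varphi}<\infty$. Then $\alpha=\bar{\partial}u$ for some $u$ with $\int|u|^{2}e^{-\varphi}(1+|a|^{2})^{-2}<\infty$.
\end{thm}

\begin{thm}[see {\cite[Th\'eor\`eme 1]{skoda}}]
\label{thm:skoda}
Let $\varphi$ be plurisubharmonic on $\C^{d}$, let $2\leq c\leq d$, and let $f=(f_{1},\ldots,f_{c})$ and $h$ be entire. If $\int|h|^{2}|f|^{-(4c-2)}e^{-\varphi}<\infty$, then $h=\sum g_{i}f_{i}$ with $g_{i}$ entire and $\int|g_{i}|^{2}|f|^{-(4c-4)}e^{-\varphi}<\infty$.
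\end{thm}

If the $f_{i}$ are in $\mathscr{A}$ and $\varphi=Cp$, it follows that the $g_{i}$ are in $\mathscr{A}$.

\subsection{The Fourier--Laplace Transform}
\label{subsec:fourier}
Let $\mathscr{D}$ be the sheaf of distributions on $\R^{n}$, with coordinates $x_{1},\ldots,x_{n}$.

\begin{thm}[see {\cite[Theorem 7.3.1]{hormander2}}]
The map $u\mapsto\langle u,e^{x\cdot z}\rangle$ is a bijection from $\Gamma_{c}(\R^{n},\mathscr{D})$ onto $A$.
\end{thm}

We identify these two spaces. Multiplication by $z_{j}$ becomes $-\partial/\partial x_{j}$, the derivation $\partial_{j}:=\partial/\partial z_{j}$ becomes multiplication by $x_{j}$, and multiplication by $e^{\lambda\cdot z}$ becomes the translation $\tau_{\lambda}$ which moves supports by $\lambda$. We use the same rules to let $\C[z]$, $\partial_{j}$ and $\tau_{\lambda}$ act on arbitrary distributions. Thus $\mathscr{D}$ is a sheaf of $\C[z]$-modules, the $\partial_{j}$ commute and obey the Leibniz rule, and $\partial_{j}\tau_{\lambda}=\tau_{\lambda}(\partial_{j}+\lambda_{j})$.

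\subsection{Soft Sheaves}

\begin{defi}
A sheaf on a manifold is \emph{$c$-soft} if every section over a compact set extends to a global section.
\end{defi}

The sheaf $\mathscr{D}$ is $c$-soft, as one sees using cut-off functions.

\begin{prop}[see {\cite[\textsection 2.5]{ks}} and {\cite[\textsection II.4.12]{godement}}]
\label{prop:soft}
The following hold for sheaves of abelian groups on manifolds.
\begin{enumerate}[(a)]
\item Sections over a compact set, and sections with compact support, commute with filtered colimits. In particular filtered colimits of $c$-soft sheaves are $c$-soft.
\item The direct image with proper supports of a $c$-soft sheaf is $c$-soft.
\item If $0\to\mathscr{G}_{r}\to\cdots\to\mathscr{G}_{0}\to\mathscr{G}\to 0$ is exact and the $\mathscr{G}_{i}$ are $c$-soft, then it remains exact after applying $\Gamma_{c}$.
\end{enumerate}
\end{prop}

\section{Introduction to Exponential Systems}
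\label{sec:systems}

\subsection{Dominant Systems}

\begin{defi}
A \emph{system of rank $n$} is an irreducible complex variety $V$ together with functions $z_{j}\in\mathcal{O}(V)$ and $w_{j}\in\mathcal{O}(V)^{\times}$ for $j=1,\ldots,n$. It is \emph{dominant} if $z_{1},\ldots,z_{n}$ are algebraically independent over $\C$.
\end{defi}

We write $F:=\C(V)$ and $k:=\C(z_{1},\ldots,z_{n})$. To \emph{shrink} $V$ is to replace it by a non-empty Zariski open subset. The word \emph{dense} always refers to the Zariski topology of $V$, and derivations are $\C$-linear. For $\lambda\in\Z^{n}$ and $\chi\in\Q^{n}$ we put
\[
w^{\lambda}:=\prod_{j}w_{j}^{\lambda_{j}},\qquad \omega_{j}:=\frac{dw_{j}}{w_{j}}-dz_{j},\qquad \omega_{\chi}:=\sum_{j}\chi_{j}\omega_{j}.
\]
A change of basis of $\Z^{n}$ gives a new system with the same set $Z(V)$.

\begin{thm}[see {\cite[Theorem 3]{ax}}]
\label{thm:ax}
Let $\Theta$ be a set of derivations of a field $L$ of characteristic zero, with common field of constants $L_{0}$. Let $z_{1},\ldots,z_{m}\in L$ be $\Q$-linearly independent modulo $L_{0}$, and let $w_{1},\ldots,w_{m}\in L^{\times}$ satisfy $\theta w_{j}=w_{j}\theta z_{j}$ for all $\theta\in\Theta$. Then
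\[
\td_{L_{0}}L_{0}(z,w)\geq m+\operatorname{rank}(\theta z_{j})_{\theta,j}.
\]
\end{thm}

The next lemma is a well-known consequence. We will need it for residue fields of $F$ as well as for $F$ itself.

\begin{lem}
\label{lem:indep}
Let $L/\C$ be a field extension, let $z_{1},\ldots,z_{n}\in L$ be algebraically independent, and let $w_{1},\ldots,w_{n}\in L^{\times}$. Then the forms $dw_{j}/w_{j}-dz_{j}$ are linearly independent in $\Omega_{L/\C}$.
\end{lem}
\begin{proof}
We may assume $L=\C(z,w)$. Let $\Theta$ be the space of derivations annihilated by all the forms, let $r$ be its dimension, and let $L_{0}$ be its field of constants. An element of $\Theta$ is determined by its values on the $z_{j}$, so the matrix $(\theta z_{j})$ has rank $r$. Let $m$ be the rank of $\{\lambda\in\Z^{n}:\lambda\cdot z\in L_{0}\}$. Then $\td_{\C}L_{0}\geq m$, and Theorem \ref{thm:ax}, applied to a complement of this subgroup, gives $\td_{L_{0}}L\geq n-m+r$. Hence the span of the forms has dimension $\td_{\C}L-r\geq n$.
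\end{proof}

After shrinking a dominant system, $V$ is therefore smooth and the $\omega_{j}$ are independent at every point. Then $Z(V)$ is a complex submanifold whose tangent spaces are the common kernels of the $\omega_{j}$. A dense connected component of $Z(V)$ stays connected under further shrinking, because a proper analytic subset does not disconnect a complex manifold.

\subsection{Tight Subgroups and the Kummer Lattice}

\begin{defi}
Let $V$ be a dominant system. A subgroup $\Lambda\subseteq\Z^{n}$ is \emph{tight} if every $w^{\lambda}$ with $\lambda\in\Lambda$ is algebraic over $\C(\mu\cdot z:\mu\in\Lambda)$. The system is \emph{loose} if $0$ is its only tight subgroup.
\end{defi}

\begin{defi}
The \emph{Kummer lattice} $K(V)$ is the group of those $\chi\in\Q^{n}$ such that $m\chi\in\Z^{n}$ and $w^{m\chi}\in (F^{\times})^{m}$ for some $m\geq 1$. We put $\kappa(V):=[K(V):\Z^{n}]$. Adapting the terminology of \cite{bgh}, we call $V$ \emph{Kummer-generic} if $\kappa(V)=1$. This amounts to saying that, for each prime $\ell$, the monomial $w^{\lambda}$ is an $\ell$-th power in $F$ only if $\lambda\in\ell\Z^{n}$.
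\end{defi}

\begin{ex}
Let $V$ be a hypersurface in $\C^{2}\times(\C^{\times})^{2}$, with its coordinate functions.
\begin{enumerate}
\item If $V$ is $w_{1}=z_{1}$, then $\Z\times 0$ is tight, and $Z(V)$ is an infinite union of lines.
\item If $V$ is $w_{1}=z_{2}^{2}$, then $V$ is loose and $\kappa(V)=2$. The components of $Z(V)$ are $z_{2}=\pm e^{z_{1}/2}$. So in a loose system some $w^{\lambda}$ may well be algebraic over $k$.
\item If $V$ is $z_{1}w_{2}+w_{1}=1$, then $V$ is loose and Kummer-generic. Besides one dense component, $Z(V)$ contains the line $z_{1}=0$.
\end{enumerate}
\end{ex}

\begin{lem}
\label{lem:kummer}
Let $V$ be dominant and loose. Then $\kappa:=\kappa(V)$ is finite. After shrinking, there are dominant, loose, Kummer-generic systems $V_{1},\ldots,V_{\kappa}$ of rank $n$ on the variety $V$ such that $Z(V)$ is the disjoint union of the $Z(V_{i})$. The exponents of each $V_{i}$ are the functions $\chi\cdot z$, with $\chi$ running over a basis of $K(V)$.
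\end{lem}
\begin{proof}
Consider the vectors $(\operatorname{ord}_{E}w_{j})_{j}$, where $E$ runs over the prime divisors of a normal projective model of $F/\C$. They span $\Q^{n}$, since no $w^{\lambda}$ with $\lambda\neq 0$ is constant. Each element of $K(V)$ has integral scalar product with all of them, so $\kappa$ is finite.

Choosing roots along a basis of $K(V)$ gives a homomorphism $K(V)\to F^{\times}$. On $\Z^{n}$ it differs from $\lambda\mapsto w^{\lambda}$ by a character with values in $\C^{\times}$, and this character extends to $K(V)$. So $\lambda\mapsto w^{\lambda}$ extends to $K(V)$, and its extensions $W_{1},\ldots,W_{\kappa}$ form a torsor under $\operatorname{Hom}(K(V)/\Z^{n},\C^{\times})$. Shrink $V$ so that their values are invertible regular functions, and let $V_{i}$ be given by the pairs $(\chi\cdot z,W_{i}(\chi))$ with $\chi$ in the chosen basis. These systems have the three stated properties. For $v\in Z(V)$, the map $\chi\mapsto W_{i}(\chi)(v)e^{-\chi\cdot z(v)}$ is a character of $K(V)/\Z^{n}$, and it is trivial for exactly one $i$.
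\end{proof}

\section{Idempotents}
\label{sec:idem}
In \textsection\ref{sec:idem}--\textsection\ref{sec:necessary} the system $V$ is dominant.

\begin{defi}
We say that $V$ is in \emph{standard form} if it is a closed subvariety $\{P_{1}=P_{2}=0\}$ of some $\C^{d}$, the $z_{j}$ are the first $n$ coordinates, $dP_{1}$ and $dP_{2}$ are independent at every point of $V$, and so are the forms $\omega_{j}$ on $V$.
\end{defi}

This can always be arranged by shrinking. Indeed, extend $z$ to a transcendence basis $t$ of $F$, and let $P_{1}(t,y_{1})$ be the irreducible polynomial of a primitive element of $F/\C(t)$. Then take $P_{2}=y_{2}Q(t,y_{1})-1$ for a suitable multiple $Q$ of $\partial P_{1}/\partial y_{1}$.

Suppose $V$ is in standard form, and represent each $w_{j}$ by a polynomial. Then $Z(V)$ is the zero set of
\[
f:=\left(P_{1},\,P_{2},\,w_{1}-e^{z_{1}},\ldots,w_{n}-e^{z_{n}}\right)\in\mathscr{A}^{c},\qquad c:=n+2\leq d.
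\]

\begin{lem}
\label{lem:tube}
There is a function $r=e^{-C_{0}p}<1/2$ such that, whenever $|f(a)|<r(a)^{5}$, the set $Z(V)$ meets the ball $B(a,r(a)^{4})$, and only one connected component of $Z(V)$ meets $B(a,r(a)^{3})$.
\end{lem}
\begin{proof}
The polynomial matrix with rows $dP_{1}$, $dP_{2}$ and $dw_{j}-w_{j}dz_{j}$ has rank $c$ on $V$, and it is congruent to the Jacobian matrix of $f$ modulo the ideal $(f)$. By the Nullstellensatz, the $f_{i}$ and the $c\times c$ minors of this Jacobian generate the unit ideal of $\mathscr{A}$.

Consequently there is a constant $C$ such that $b:=e^{Cp(a)}$ is at least $4$ and has the following property. If $|f(a)|\leq b^{-1}$, then $f$ can be completed by $d-c$ coordinate functions to a map $\Psi:\C^{d}\to\C^{d}$ such that $\|D\Psi(a)^{-1}\|\leq b$ and the first and second derivatives of $\Psi$ have norm at most $b$ on $B(a,1)$.

Put $r:=b^{-3}$. On $B(a,r)$ we have $\|D\Psi(a)^{-1}D\Psi-1\|\leq b^{2}r\leq 1/2$. So $\Psi$ is biholomorphic on this ball, and for $\rho\leq r$ the inverse function theorem gives
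\[
B(\Psi(a),r\rho)\subseteq\Psi(B(a,\rho))\subseteq B(\Psi(a),\rho/r).
\]
Under $\Psi$, the set $Z(V)$ corresponds to the linear space $\Pi=0\times\C^{d-c}$. Taking $\rho=r^{4}$ proves the first claim. Taking $\rho=r^{3}$ and $\rho=r$ shows that $Z(V)\cap B(a,r^{3})$ is contained in a subset of $Z(V)$ homeomorphic to the convex set $\Pi\cap B(\Psi(a),r^{2})$.
\end{proof}

\begin{prop}
\label{prop:idem}
Let $V$ be in standard form.
\begin{enumerate}[(a)]
\item If $Z(V)$ is empty, then $1\in(f)\mathscr{A}$.
\item If $Z_{1}$ is a non-empty union of connected components of $Z(V)$, then there is $g\in\mathscr{A}$, equal to $1$ on $Z_{1}$ and to $0$ on $Z(V)\setminus Z_{1}$, such that $g^{2}-g\in(f)\mathscr{A}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Omega:=\{|f|<r^{5}\}$. In case (a), $\Omega$ is empty by Lemma \ref{lem:tube}, and Theorem \ref{thm:skoda} applies with $h=1$.

For (b), let $\psi$ be the function $2-\operatorname{dist}(\,\cdot\,,Z_{1})/r^{4}$, truncated to take values in $[0,1]$. It is locally Lipschitz, with gradient at most $e^{Cp}$ for some $C$. By Lemma \ref{lem:tube}, at each point of $\Omega$ the distance to $Z_{1}$ is either less than $r^{4}$ or at least $r^{3}>2r^{4}$. So on $\Omega$ the function $\psi$ is locally constant with values in $\{0,1\}$, and on $Z(V)$ it is the indicator function of $Z_{1}$.

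As $\bar{\partial}\psi$ vanishes on $\Omega$, Theorem \ref{thm:hormander} applies to it with $\varphi=(4c-2)\log|f|+Cp$ and $C$ large. We obtain $u$ with $\bar{\partial}u=\bar{\partial}\psi$ and, for a larger $C$,
\begin{equation}
\label{eq:L2}
\int|u|^{2}|f|^{-(4c-2)}e^{-Cp}<\infty.
\end{equation}
Then $g:=\psi-u$ belongs to $\mathscr{A}$. The function $u$ is holomorphic on $\Omega$, and \eqref{eq:L2} forces it to vanish on $Z(V)$, which is a submanifold of codimension $c$. At each point of $\Omega$, one of $g$ and $g-1$ equals $-u$, while $|f|\geq r^{5}$ outside $\Omega$. Hence \eqref{eq:L2} holds with $g^{2}-g$ in place of $u$, after increasing $C$ once more. Now apply Theorem \ref{thm:skoda}.
\end{proof}

\section{Periodisation}
\label{sec:period}

\subsection{The Ring \texorpdfstring{$M$}{M}}
Let $\mathscr{E}$ be a $\C[z]$-module equipped with commuting operators $\partial_{1},\ldots,\partial_{n}$ that obey the Leibniz rule. Each derivation $\theta$ of $F$ acts on $F\otimes_{\C[z]}\mathscr{E}$ by
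\begin{equation}
\label{eq:nabla}
\nabla_{\theta}(h\otimes u):=\theta(h)\otimes u+\sum_{j}h\,\theta(z_{j})\otimes\partial_{j}u.
\end{equation}
This is the pull-back of an integrable connection, so $\nabla_{\theta}$ is $F$-linear in $\theta$ and $[\nabla_{\theta},\nabla_{\theta'}]=\nabla_{[\theta,\theta']}$.

\begin{defi}
Let $M:=F\otimes_{\C[z]}A$, and for $\lambda\in\Z^{n}$ let $\sigma_{\lambda}:=w^{-\lambda}\otimes e^{\lambda\cdot z}\in M$. For a subgroup $\Lambda\subseteq\Z^{n}$ we write
\begin{itemize}
\item $I_{\Lambda}$ for the ideal of $M$ generated by the $\sigma_{\lambda}-1$ with $\lambda\in\Lambda$;
\item $\Delta_{\Lambda}$ for the space of derivations $\theta$ of $F$ with $\omega_{\lambda}(\theta)=0$ for all $\lambda\in\Lambda$;
\item $Z_{\Lambda}(V)$ for the set of points of $V$ where $w^{\lambda}=e^{\lambda\cdot z}$ for all $\lambda\in\Lambda$.
\end{itemize}
We omit the subscript when $\Lambda=\Z^{n}$.
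\end{defi}

An element of $M$ defines a holomorphic function on $V$ after shrinking, and any finite set of identities in $M$ holds between the corresponding functions after shrinking. In this sense $\nabla_{\theta}$ is differentiation along $\theta$, and the elements of $I_{\Lambda}$ vanish on $Z_{\Lambda}(V)$. If $V$ is in standard form, there is a natural ring homomorphism $\mathscr{A}=A[y]\to M$, and it maps $(f)\mathscr{A}$ into $I$.

\subsection{Sections on the Torus}
Let $\mathscr{F}$ be the sheaf on $\R^{n}$ associated with the presheaf $U\mapsto F\otimes_{\C[z]}\mathscr{D}(U)$. By \textsection\ref{subsec:fourier}, the operators $\nabla_{\theta}$ act on $\mathscr{F}$. So do the operators $\sigma_{\lambda}=w^{-\lambda}\otimes\tau_{\lambda}$, which cover the translations of $\R^{n}$. From \eqref{eq:nabla} we get
\begin{equation}
\label{eq:commute}
\nabla_{\theta}\,\sigma_{\lambda}=\sigma_{\lambda}\left(\nabla_{\theta}-\omega_{\lambda}(\theta)\right).
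\end{equation}

Since $V$ is dominant, $F$ is a vector space over the fraction field of $\C[z]$, and so it is a directed union of free $\C[z]$-modules of finite rank. Thus $\mathscr{F}$ is a filtered colimit of finite powers of $\mathscr{D}$. By Proposition \ref{prop:soft}(a), it is $c$-soft and $\Gamma_{c}(\R^{n},\mathscr{F})=M$.

\begin{prop}
\label{prop:period}
Let $\Lambda\subseteq\Z^{n}$ be a subgroup. The map
\[
S_{\Lambda}:M\longrightarrow\Gamma(\R^{n},\mathscr{F}),\qquad g\longmapsto\sum_{\lambda\in\Lambda}\sigma_{\lambda}g,
\]
has kernel $I_{\Lambda}$. Its image consists of the sections which are fixed by all $\sigma_{\lambda}$, $\lambda\in\Lambda$, and whose support is compact modulo $\Lambda$.
\end{prop}
\begin{proof}
The sum is locally finite. Let $\pi:\R^{n}\to\R^{n}/\Lambda$ be the quotient map. The $\sigma_{\lambda}$ descend $\mathscr{F}$ to a sheaf $\mathscr{G}$ on $\R^{n}/\Lambda$, and the sections described in the statement form $\Gamma_{c}(\R^{n}/\Lambda,\mathscr{G})$.

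The stalk of $\pi_{!}\mathscr{F}$ at a point $q$ is $\mathscr{G}_{q}\otimes_{\C}\C[\Lambda]$, and summation over the fibre is induced by the augmentation of $\C[\Lambda]$. So if $\lambda_{1},\ldots,\lambda_{r}$ is a basis of $\Lambda$, the Koszul complex of the endomorphisms $\sigma_{\lambda_{i}}-1$ of $\pi_{!}\mathscr{F}$ is a finite resolution of $\mathscr{G}$. By parts (b) and (c) of Proposition \ref{prop:soft} it stays exact under $\Gamma_{c}$. Its last terms give the exact sequence $M^{r}\to M\to\Gamma_{c}(\R^{n}/\Lambda,\mathscr{G})\to 0$, which is the assertion.
\end{proof}

This gives a new proof of the known existence theorem.

\begin{cor}[see \cite{bm}]
\label{cor:dense}
$Z(V)$ is dense in $V$.
\end{cor}
\begin{proof}
Otherwise we can shrink $V$ to standard form with $Z(V)$ empty. Then $1\in I$ by Proposition \ref{prop:idem}(a), so $S(1)=0$. But the germ of $S(1)$ at the origin is $1\otimes\delta_{0}$, where $\delta_{0}$ is the Dirac mass. This germ is non-zero, because no non-zero differential operator with constant coefficients kills $\delta_{0}$.
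\end{proof}

\section{Horizontal Sections}
\label{sec:horizontal}
Fix a normal integral projective $k$-scheme $X$ with function field $F$. For a prime divisor $E$ of $X$, let $\mathcal{O}_{E}$ be its local ring and put
\[
\nu_{E}:=\left(\operatorname{ord}_{E}w_{1},\ldots,\operatorname{ord}_{E}w_{n}\right)\in\Z^{n}.
\]
For a derivation $\theta$ we write $\omega(\theta):=(\omega_{1}(\theta),\ldots,\omega_{n}(\theta))\in F^{n}$.

\subsection{Derivations Along a Divisor}
The point of the next lemma is that it holds for every $E$.

\begin{lem}
\label{lem:log}
Let $E$ be a prime divisor of $X$ and let $s$ be a uniformiser of $\mathcal{O}_{E}$.
\begin{enumerate}[(a)]
\item For each $\nu\in\Z^{n}$ there is a derivation $\xi$ with $\omega(\xi)=\nu$, $\xi(s)=0$ and $\xi(\mathcal{O}_{E})\subseteq\mathcal{O}_{E}$.
\item There is a derivation $\eta$ with $\omega(\eta)=\nu_{E}$, $\eta(s)=s$ and $\eta(\mathcal{O}_{E})\subseteq s\mathcal{O}_{E}$.
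\end{enumerate}
\end{lem}
\begin{proof}
The residue field $L$ of $\mathcal{O}_{E}$ contains $k$ and has transcendence degree $\dim V-1$ over $\C$. Choose elements $t_{i}\in\mathcal{O}_{E}$, including the $z_{j}$, which lift a transcendence basis of $L/\C$. Then $(s,t)$ is a system of \'etale coordinates at the generic point of $E$. So the derivations $\partial/\partial s$ and $\partial/\partial t_{i}$ preserve $\mathcal{O}_{E}$, and the latter induce a basis of the derivations of $L$.

Write $w_{j}=s^{\nu_{E,j}}u_{j}$ with $u_{j}\in\mathcal{O}_{E}^{\times}$. The matrix $(\omega_{j}(\partial/\partial t_{i}))$ has entries in $\mathcal{O}_{E}$, and its reduction is the matrix of the forms $d\bar{u}_{j}/\bar{u}_{j}-dz_{j}$ on $L$. By Lemma \ref{lem:indep} the reduction has rank $n$. Hence there are $\mathcal{O}_{E}$-linear combinations $\xi_{1},\ldots,\xi_{n}$ of the $\partial/\partial t_{i}$ such that $(\omega_{i}(\xi_{j}))$ is the identity matrix. This proves (a).

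For (b), put $h_{j}:=u_{j}^{-1}\partial u_{j}/\partial s\in\mathcal{O}_{E}$. Then $\omega_{j}(s\,\partial/\partial s)=\nu_{E,j}+sh_{j}$, and we can take $\eta:=s\,\partial/\partial s-s\sum_{j}h_{j}\xi_{j}$.
\end{proof}

\subsection{Residues}
Let $N\subseteq\Z^{n}$ be the subgroup generated by the $\nu_{E}$. A non-zero element of $F$ has trivial divisor on $X$ if and only if it is algebraic over $k$. So the orthogonal complement of $N$ in $\Z^{n}$ is
\[
\Lambda_{0}:=\left\{\lambda\in\Z^{n}: w^{\lambda}\text{ is algebraic over }k\right\}.
\]
We change the basis of $\Z^{n}$ so that $\Lambda_{0}=\Z^{n_{0}}\times 0$. Then $N$ has finite index in $\Lambda_{1}:=0\times\Z^{n-n_{0}}$, and the scalar product identifies $N^{*}:=\operatorname{Hom}(N,\Z)$ with a lattice in $0\times\Q^{n-n_{0}}$ that contains $\Lambda_{1}$ with finite index.

\begin{defi}
Let $\mathscr{E}$ be as in \eqref{eq:nabla}. An element of $F\otimes_{\C[z]}\mathscr{E}$ is \emph{horizontal} if it is killed by $\nabla_{\theta}$ for all $\theta\in\Delta$. Let $H(\mathscr{E})$ be the space of horizontal elements. For $\nu\in\Z^{n}$, let $T_{\nu}$ be the restriction of $\nabla_{\theta}$ to $H(\mathscr{E})$, where $\theta$ is any derivation with $\omega(\theta)=\nu$.
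\end{defi}

Such a $\theta$ exists by Lemma \ref{lem:indep}, and it is unique modulo $\Delta$, so $T_{\nu}$ does not depend on the choice. As the $\omega_{j}$ are closed, $[\theta,\theta']\in\Delta$ whenever $\omega(\theta)$ and $\omega(\theta')$ are constant. Therefore the $T_{\nu}$ preserve $H(\mathscr{E})$ and commute with each other. They are additive in $\nu$.

\begin{prop}
\label{prop:eigen}
We have $H(\mathscr{E})=\bigoplus_{\chi\in N^{*}}H_{\chi}(\mathscr{E})$, where $H_{\chi}(\mathscr{E})$ is the subspace on which $T_{\nu}$ acts as the scalar $\chi\cdot\nu$ for every $\nu\in N$.
\end{prop}
\begin{proof}
Replacing $\mathscr{E}$ by $k\otimes_{\C[z]}\mathscr{E}$, we may assume that it is a $k$-vector space, and take tensor products over $k$. For a Weil divisor $D=\sum D_{E}E$ on $X$, the space
\[
\mathcal{L}(D):=\left\{h\in F:\operatorname{ord}_{E}h\geq-D_{E}\text{ for all }E\right\}
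\]
is finite-dimensional over $k$. Put $H(D):=H(\mathscr{E})\cap(\mathcal{L}(D)\otimes\mathscr{E})$. These spaces exhaust $H(\mathscr{E})$.

We claim that each $T_{\nu}$ preserves $H(D)$. Using a basis of $\mathscr{E}$, we see that $\mathcal{L}(D)\otimes\mathscr{E}$ is the intersection over all $E$ of the spaces $s^{-D_{E}}\mathcal{O}_{E}\otimes\mathscr{E}$, with $s$ a uniformiser at $E$. To check the condition at a given $E$, we are free to compute $T_{\nu}$ with the derivation $\xi$ that Lemma \ref{lem:log}(a) provides for this $E$. By \eqref{eq:nabla}, $\nabla_{\xi}$ preserves $s^{m}\mathcal{O}_{E}\otimes\mathscr{E}$ for every $m$. This proves the claim.

Now fix $E$ and compute $T_{\nu_{E}}$ with the derivation $\eta$ of Lemma \ref{lem:log}(b). For $h\in\mathcal{O}_{E}$ we have $\eta(s^{m}h)-ms^{m}h\in s^{m+1}\mathcal{O}_{E}$, and also $\eta(z_{j})\in s\mathcal{O}_{E}$. Hence
\[
(\nabla_{\eta}-m)\left(s^{m}\mathcal{O}_{E}\otimes\mathscr{E}\right)\subseteq s^{m+1}\mathcal{O}_{E}\otimes\mathscr{E}.
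\]
Since $\mathcal{L}(D)$ is finite-dimensional, $\mathcal{L}(D)\cap s^{m_{0}}\mathcal{O}_{E}=0$ for large $m_{0}$. It follows that
\[
\prod_{m=-D_{E}}^{m_{0}-1}\left(T_{\nu_{E}}-m\right)=0\quad\text{on }H(D).
\]
So each $T_{\nu_{E}}$ is diagonalisable on $H(D)$, with integer eigenvalues. Finitely many of the $\nu_{E}$ generate $N$, and the corresponding operators commute. The result follows.
\end{proof}

\subsection{Locally Constant Functions}
We now combine Propositions \ref{prop:period} and \ref{prop:eigen}. The outcome is that a locally constant function on $Z(V)$ extends in a very rigid way to the larger set $Z_{\Lambda_{0}}(V)$.

\begin{prop}
\label{prop:descent}
Let $g\in M$ satisfy $\nabla_{\theta}g\in I$ for all $\theta\in\Delta$. Let $R\subseteq N^{*}$ be a set of representatives for the finite group $N^{*}/\Lambda_{1}$. Then there are $g_{\chi}\in M$, for $\chi\in R$, such that
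\[
g-\sum_{\chi\in R}g_{\chi}\in I,\qquad\text{and}\qquad\nabla_{\theta}g_{\chi}-\omega_{\chi}(\theta)g_{\chi}\in I_{\Lambda_{0}}\quad\text{for all }\theta\in\Delta_{\Lambda_{0}}.
\]
\end{prop}
\begin{proof}
Put $G:=S(g)$. By \eqref{eq:commute} we have $\nabla_{\theta}G=S(\nabla_{\theta}g)=0$ for $\theta\in\Delta$. Since $\Delta$ is finite-dimensional over $F$, every point of $\R^{n}$ has a neighbourhood $U$ on which $G$ is represented by an element of $H(\mathscr{D}(U))$. Proposition \ref{prop:eigen} writes this element as a finite sum of eigenvectors. On stalks such a decomposition is unique, so the local decompositions glue to a locally finite sum
\[
G=\sum_{\chi\in N^{*}}G_{\chi}
\]
of horizontal global sections of $\mathscr{F}$, with $T_{\nu}G_{\chi}=(\chi\cdot\nu)G_{\chi}$ for $\nu\in N$.

The section $G$ is fixed by every $\sigma_{\lambda}$. By \eqref{eq:commute} and uniqueness,
\begin{equation}
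\label{eq:shift}
\sigma_{\lambda}G_{\chi}=G_{\chi}\quad(\lambda\in\Lambda_{0}),\qquad\sigma_{\lambda}G_{\chi}=G_{\chi-\lambda}\quad(\lambda\in\Lambda_{1}).
\end{equation}
Only finitely many of the $G_{\chi}$ have support meeting $[0,1]^{n}$. By \eqref{eq:shift}, the support of a given $G_{\chi}$ therefore meets $[0,1]^{n}+\lambda$ for only finitely many $\lambda\in\Lambda_{1}$, and so it is compact modulo $\Lambda_{0}$. Proposition \ref{prop:period} gives $g_{\chi}\in M$ with $G_{\chi}=S_{\Lambda_{0}}(g_{\chi})$. Then
\[
S(g)=\sum_{\chi\in R}\,\sum_{\lambda\in\Lambda_{1}}\sigma_{\lambda}G_{\chi}=S\Bigl(\sum_{\chi\in R}g_{\chi}\Bigr),
\]
which proves the first assertion.

Let $\theta\in\Delta_{\Lambda_{0}}$. Then $\omega(\theta)=\sum h_{i}\nu_{i}$ for some $h_{i}\in F$ and $\nu_{i}\in N$. As $G_{\chi}$ is horizontal, we get
\[
\nabla_{\theta}G_{\chi}=\sum_{i} h_{i}T_{\nu_{i}}G_{\chi}=\omega_{\chi}(\theta)G_{\chi}.
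\]
By \eqref{eq:commute}, the operator $\nabla_{\theta}-\omega_{\chi}(\theta)$ commutes with $S_{\Lambda_{0}}$. So it maps $g_{\chi}$ into the kernel of $S_{\Lambda_{0}}$, which is $I_{\Lambda_{0}}$.
\end{proof}

\section{Necessary Conditions for Irreducibility}
\label{sec:necessary}

\begin{prop}
\label{prop:necessary}
If $V$ is not loose, then $Z(V)$ has infinitely many irreducible components, and none of them is dense.
\end{prop}
\begin{proof}
Let $\Lambda\neq 0$ be tight. The field $L=\C(\lambda\cdot z,w^{\lambda}:\lambda\in\Lambda)$ has transcendence degree equal to the rank of $\Lambda$. By Lemma \ref{lem:indep}, the forms $\omega_{\lambda}$ with $\lambda\in\Lambda$ span $\Omega_{L/\C}$. Fix a non-zero $\lambda\in\Lambda$. Then $d(\lambda\cdot z)$ is an $F$-linear combination of the $\omega_{j}$, so $\lambda\cdot z$ is locally constant on $Z(U)$ for some non-empty Zariski open $U\subseteq V$. A dense irreducible component would meet $U$, and $\lambda\cdot z$ would be constant on it, hence on $V$. This contradicts dominance. There are infinitely many components by Corollary \ref{cor:dense}.
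\end{proof}

If $V$ is loose, then after shrinking $Z(V)$ is a disjoint union of $\kappa(V)$ dense closed analytic sets, by Lemma \ref{lem:kummer} and Corollary \ref{cor:dense}. So $Z(V)$ can be irreducible outside a proper subvariety only if $V$ is loose and Kummer-generic.

\section{Irreducibility of Dominant Systems}
\label{sec:main}

\subsection{The Kummer-Generic Case}

\begin{lem}
\label{lem:split}
Let $\mathscr{C}$ be a countable family of subsets of an irreducible affine variety $V$. If no member of $\mathscr{C}$ is dense but their union is, then $\mathscr{C}$ can be partitioned into two families with dense unions.
\end{lem}
\begin{proof}
Choose a countable field $k_{0}\subseteq\C$ over which $V$ and the Zariski closures of all members of $\mathscr{C}$ are defined. The closure of any union of members is then defined over $k_{0}$. List the proper closed $k_{0}$-subvarieties of $V$ as $Y_{1},Y_{2},\ldots$. For each $i$, infinitely many members are not contained in $Y_{i}$. So we can choose pairwise distinct members $C_{1},C_{1}',C_{2},C_{2}',\ldots$ with $C_{i},C_{i}'\not\subseteq Y_{i}$. The family $\{C_{i}\}$ and its complement are as required.
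\end{proof}

\begin{prop}
\label{prop:main}
Let $V$ be dominant, loose and Kummer-generic. After shrinking, $Z(V)$ is a connected complex manifold.
\end{prop}
\begin{proof}
We use induction on the rank $n$. If $n=0$, then $Z(V)=V$ and the claim is clear. Let $n>0$, and keep the notation of \textsection\ref{sec:horizontal}. Since $\Z^{n}$ is not tight, we have $n_{0}<n$. The first $n_{0}$ pairs $(z_{j},w_{j})$ form a dominant, loose, Kummer-generic system. By induction, $Z_{\Lambda_{0}}(U)$ is a connected manifold for every sufficiently small non-empty Zariski open $U\subseteq V$.

Put $V$ in standard form, and let $Z(V)=Z_{1}\sqcup Z_{2}$ be a partition into unions of connected components. We claim that $Z_{1}$ and $Z_{2}$ are not both dense. Suppose that they are, and let $g\in M$ be the image of the function that Proposition \ref{prop:idem}(b) attaches to $Z_{1}$. It is idempotent in $M/I$. For $\theta\in\Delta$, the derivation $\nabla_{\theta}$ preserves $I$, and a derivation of a commutative ring kills its idempotents. So $\nabla_{\theta}g\in I$, and we can apply Proposition \ref{prop:descent} with $0\in R$.

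Take $U$ small enough that the identities given by that proposition hold on $U$, for $\theta$ in a basis of $\Delta_{\Lambda_{0}}$, and that this basis spans the tangent spaces of $Z_{\Lambda_{0}}(U)$. Then
\begin{equation}
\label{eq:ode}
g=\sum_{\chi\in R}g_{\chi}\ \text{ on }Z(U),\qquad dg_{\chi}=g_{\chi}\,\omega_{\chi}\ \text{ on }Z_{\Lambda_{0}}(U).
\end{equation}
In particular $g_{0}$ is constant on $Z_{\Lambda_{0}}(U)$.

Next we show that $g_{\chi}$ vanishes on $Z_{\Lambda_{0}}(U)$ for every other $\chi\in R$. Let $q\geq 2$ be the least positive integer with $\lambda:=q\chi\in\Lambda_{1}$, and let $\ell$ be a prime factor of $q$, so that $\lambda\notin\ell\Z^{n}$. By \eqref{eq:ode} and connectedness there is a constant $\gamma$ with
\[
g_{\chi}^{\,q}=\gamma\,w^{\lambda}e^{-\lambda\cdot z}\quad\text{on }Z_{\Lambda_{0}}(U).
\]
Suppose $\gamma\neq 0$. Then $w^{\lambda}$ has a holomorphic $\ell$-th root on $Z_{\Lambda_{0}}(U)$. Let $U'\to U$ be the finite \'etale cover $y^{\ell}=w^{\lambda}$, which is irreducible because $V$ is Kummer-generic. Give $U'$ the first $n_{0}$ pairs $(z_{j},w_{j})$. This system is dominant and loose.

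It is also Kummer-generic. Indeed, let $\mu\in\Lambda_{0}$ and suppose that $w^{\mu}$ is an $\ell'$-th power in $F(y)$, with $\ell'$ prime. If $\ell'\neq\ell$, then taking norms shows that $w^{\ell\mu}$ is an $\ell'$-th power in $F$, so $\mu\in\ell'\Lambda_{0}$. If $\ell'=\ell$, then by Kummer theory $w^{\mu-i\lambda}$ is an $\ell$-th power in $F$ for some integer $i$. So $\mu-i\lambda\in\ell\Z^{n}$, and as $\lambda\in\Lambda_{1}$ we get $\mu\in\ell\Lambda_{0}$.

By induction, $Z_{\Lambda_{0}}(U')$ becomes connected after shrinking $U'$. However, it is a disjoint union of $\ell$ open and closed copies of $Z_{\Lambda_{0}}(U)$. Each copy is dense in $U'$, since its image in $U$ is dense by Corollary \ref{cor:dense}. This is a contradiction, so $\gamma=0$.

Now \eqref{eq:ode} shows that $g$ is constant on $Z(U)$. But $g$ equals $1$ on $Z_{1}$ and $0$ on $Z_{2}$, and both sets meet $U$. This proves the claim.

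The manifold $Z(V)$ is dense and has countably many components. By the claim and Lemma \ref{lem:split}, one of them is dense. By the claim again, the union of the others is not dense, and it remains to remove its Zariski closure from $V$.
\end{proof}

\subsection{Conclusions}

\begin{thm}[First Main Irreducibility Result]
\label{thm:main1}
Let $V$ be a dominant system.
\begin{enumerate}[(a)]
\item If $V$ is loose, then $Z(V)$ has exactly $\kappa(V)<\infty$ dense irreducible components, and the union of all other components is contained in a proper closed subvariety of $V$.
\item If $V$ is not loose, then $Z(V)$ has infinitely many irreducible components, none of them dense.
\end{enumerate}
In particular, $Z(U)$ is irreducible for some non-empty Zariski open $U\subseteq V$ if and only if $V$ is loose and Kummer-generic.
\end{thm}
\begin{proof}
For any Zariski open $U$, the irreducible components of $Z(U)$ correspond to the irreducible components of $Z(V)$ which meet $U$. If $V$ is loose and $U$ is small, then Lemma \ref{lem:kummer}, Proposition \ref{prop:main} and Corollary \ref{cor:dense} exhibit $Z(U)$ as a disjoint union of $\kappa(V)$ dense connected closed submanifolds. This gives (a). Part (b) is Proposition \ref{prop:necessary}.
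\end{proof}

\section{Factorisation of Exponential Polynomials}
\label{sec:ritt}

\begin{defi}
An \emph{exponential polynomial with rational frequencies} is a finite sum $\sum q_{\chi}(z)e^{\chi\cdot z}$ with $q_{\chi}\in\C[z]$ and $\chi\in\Q^{n}$. A \emph{rational hyperplane} is the zero set of a function $\lambda\cdot z-\gamma$ with $\lambda\in\Z^{n}$ primitive and $\gamma\in\C$, and we call such a function a \emph{rational linear factor}. An entire function is \emph{irreducible} if its divisor is reduced and irreducible.
\end{defi}

We view subvarieties of $\C^{n}\times(\C^{\times})^{n}$ as systems by means of the coordinate functions, and we identify a subset of $\C^{n}$ with its image under $z\mapsto(z,e^{z})$.

\begin{lem}
\label{lem:hyperplane}
An irreducible analytic hypersurface $Y\subseteq\C^{n}$ is a rational hyperplane, or else its Zariski closure in $\C^{n}\times(\C^{\times})^{n}$ has dimension at least $2n-1$.
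\end{lem}
\begin{proof}
If $Y$ is not a rational hyperplane, then on $Y$ the $z_{j}$ are $\Q$-linearly independent modulo constants. Apply Theorem \ref{thm:ax} to the field of meromorphic germs at a smooth point of $Y$, with its $n-1$ coordinate derivations.
\end{proof}

\begin{lem}
\label{lem:hypersurface}
Let $P\in\C[z,w^{\pm1}]$ be irreducible, and suppose that $V=\{P=0\}$ is dominant, loose and Kummer-generic. Then $P(z,e^{z})$ is the product of finitely many rational linear factors and one irreducible entire function, whose zero set is dense in $V$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:main1} there is exactly one dense component. Where $V$ is smooth and the $\omega_{j}$ are independent, $V$ is transverse to the graph of the exponential, so $P(z,e^{z})$ vanishes to first order on this component. The other components lie in a closed subvariety $V'$ of dimension at most $2n-2$. By Lemma \ref{lem:hyperplane} they are rational hyperplanes. The Zariski closure of the hyperplane $\lambda\cdot z=\gamma$ is $\{\lambda\cdot z=\gamma,\ w^{\lambda}=e^{\gamma}\}$. It has dimension $2n-2$, so it is one of the finitely many components of $V'$.
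\end{proof}

\begin{thm}[Second Main Irreducibility Result]
\label{thm:main2}
Let $P\in\C[z,w^{\pm1}]$ be non-zero.
\begin{enumerate}[(a)]
\item Suppose that $P(z,w_{1}^{m},\ldots,w_{n}^{m})$ is irreducible for every $m\geq 1$, and that $P$ is not a unit times an element of $\C[\lambda\cdot z,w^{\pm\lambda}]$ for any $\lambda\in\Z^{n}$. Then $P(z,e^{z})$ is the product of an irreducible entire function and finitely many rational linear factors.
\item In general, let $Y$ be an irreducible component of the zero set of $P(z,e^{z})$ which is not a rational hyperplane. Then $Y$ is the divisor of an entire function $Q/(L_{1}\cdots L_{r})$, where $Q$ is an exponential polynomial with rational frequencies and the $L_{i}$ are rational linear factors.
\end{enumerate}
\end{thm}
\begin{proof}
An irreducible hypersurface $V\subseteq\C^{n}\times(\C^{\times})^{n}$ which is not dominant is defined by an irreducible $q\in\C[z]$, and such a polynomial is irreducible as an entire function. So in both parts we only need to consider dominant hypersurfaces.

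(a) Let $V=\{P=0\}$. Suppose that $V$ has a tight subgroup of rank $m\geq 1$, which we may take to be saturated. The image of $V$ in the corresponding quotient $\C^{m}\times(\C^{\times})^{m}$ has dimension $m$ and codimension at most $1$. So $m=1$ and $V$ is the preimage of a curve, which we have excluded. Thus $V$ is loose.

Suppose next that $w^{\lambda}=h^{\ell}$ with $h\in F$, $\ell$ prime and $\lambda\notin\ell\Z^{n}$. On the cover of $V$ defined by $w_{j}=u_{j}^{\ell}$, the rational function $u^{\lambda}/h$ takes exactly $\ell$ values. Hence $P(z,u_{1}^{\ell},\ldots,u_{n}^{\ell})$ is reducible, which we have also excluded. So $V$ is Kummer-generic, and Lemma \ref{lem:hypersurface} applies.

(b) By Lemma \ref{lem:hyperplane}, the Zariski closure $V$ of $Y$ is an irreducible hypersurface, and $Y$ is a dense component of $Z(V)$. So $V$ is loose by Theorem \ref{thm:main1}. In the notation of Lemma \ref{lem:kummer}, after shrinking $Y$ lies in one of the sets $Z(V_{i})$. Let $z'$ and $w'$ be the functions of the system $V_{i}$. The $z_{j}'$ are obtained from the $z_{j}$ by an invertible rational linear substitution, and $F=\C(z',w')$. Hence $V_{i}$ is birational to a hypersurface $P'(z',w')=0$ which is dominant, loose and Kummer-generic, and in which $Y$ is dense. Apply Lemma \ref{lem:hypersurface} and take $Q=P'(z',e^{z'})$.
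\end{proof}

\section{Additional Remarks}
\label{sec:remarks}

\subsection{Fundamental Groups}
Theorem \ref{thm:main1} applies to all finite covers of $V$ at once. It therefore determines the monodromy of $Z(V)$ in these covers, and gives an analytic counterpart of the irreducibility theorems of \cite{zannier}. Hats denote profinite completions.

\begin{cor}
Let $V$ be dominant, loose and Kummer-generic, and shrink it so that $V$ is smooth and $Z(V)$ is a connected manifold. Then the sequence
\[
\widehat{\pi}_{1}(Z(V))\longrightarrow\widehat{\pi}_{1}(V)\xrightarrow{\ w_{*}\ }\widehat{\Z}^{n}\longrightarrow 0
\]
is exact.
\end{cor}
\begin{proof}
The map $w_{*}$ is onto because $V$ is Kummer-generic. The composite is trivial because $z_{j}$ is a logarithm of $w_{j}$ on $Z(V)$. Let $V'\to V$ be a connected finite \'etale Galois cover with group $G$, and let $G_{1}\subseteq G_{2}$ be the images in $G$ of $\pi_{1}(Z(V))$ and of $\ker w_{*}$.

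The index $[G:G_{2}]$ is the degree of the largest subextension of $\C(V')/F$ generated by roots of monomials in $w$. By Kummer theory it equals $\kappa(V')$. The index $[G:G_{1}]$ is the number of connected components of $Z(V')$. Each of these maps onto $Z(V)$ and so is dense. Their number is also $\kappa(V')$, by Theorem \ref{thm:main1}. Hence $G_{1}=G_{2}$ for every $V'$.
\end{proof}

\subsection{Non-Dominant Systems}
\label{subsec:open}
Our proof uses dominance in an essential way at two places. It makes $F$ flat over $\C[z]$, which is what allows Proposition \ref{prop:period} to describe $M/I$ by sections of a sheaf. It also passes to the residue field of every divisor of $X$, which gives Lemma \ref{lem:log}. Both properties can fail when the exponents are algebraically dependent. So our results do not cover, for instance, equations which involve both $e^{z_{1}}$ and $e^{\sqrt{2}z_{1}}$, or both $e^{z_{1}}$ and $e^{z_{1}^{2}}$. We leave the irreducibility problem open for such systems.

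\end{document}
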